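\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbf E}}
\def\PP{{\mathbf P}}
\def\bq{{\mathbf q}}
\def\sumst{\mathop{{\sum}^*}}

\begin{document}

\title{On the Average and the Minimal Number of Vertices of the Convex Hull of a Modular Hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v_a(m)$ be the number of vertices of the convex hull of the solutions
of $xy\equiv a\pmod m$ with $1\le x,y\le m-1$. We show that the mean value of
$v_a(m)$ over all $m\le M$ and all reduced classes $a$ has the exact order
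$$
(\log M)^{1+\delta}(\log\log M)^{3/2},
$$
where $\delta=0.086\ldots$ is the constant of the multiplication table
problem. The lower bound also holds with $a=1$ fixed, so the prediction based on
random point sets is false. We also prove that $v_a(m)\gg\log\log\log m$ for
all coprime $a$ and $m$, which settles a conjecture of Khan, Shparlinski and Yankov.
\end{abstract}

\section{Introduction}

Let $m\ge2$ and $a$ be coprime integers. The modular hyperbola
$$
\cH_a(m)=\{(x,y)\in\Z^2\ :\ xy\equiv a\pmod m,\ 1\le x,y\le m-1\}
$$
has $\varphi(m)$ points, and we write $v_a(m)$ for the number of vertices of its
convex hull. See~\cite{Shp} for a survey of these sets.

The known general upper bounds are powers of $m$. Khan, Shparlinski and
Yankov~\cite{KSY} proved that $v_1(m)\le m^{3/4+o(1)}$, and Ford, Khan and
Shparlinski~\cite{FKS} lowered the exponent to $7/12$. Konyagin and
Shparlinski~\cite{KS} obtained $v_a(m)\le m^{1/2+o(1)}$ in general and
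$v_a(m)\le m^{5/12+o(1)}$ for almost squarefree $m$. They suggested that more
might be provable on average over $a$.

The true size is expected to be far smaller. By a theorem of R\'enyi and
Sulanke~\cite{RS}, the hull of $n$ random points of a square has about
$\frac83\log n$ vertices on average. This led in~\cite{KSY} to the prediction
\begin{equation}\label{eq:pred}
V(M)=\frac1{M-1}\sum_{m=2}^Mv_1(m)\sim\frac83\log M .
\end{equation}
The computations of~\cite{KSY} were instead fitted by $3.55\log M-9.61$, and
only a partial heuristic explanation of the discrepancy was found. The lower
bound $v_1(m)\ge2(\tau(m-1)-1)$ of~\cite{KSY}, where $\tau$ is the divisor
function, gives $V(M)\gg\log M$ but says nothing when $m-1$ is prime. It is
conjectured in~\cite[Section~3.1]{KSY} that
\begin{equation}\label{eq:conj}
\liminf_{m\to\infty}v_1(m)=\infty .
\end{equation}

Here we determine the average order of $v_a(m)$, disprove~\eqref{eq:pred} and
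prove~\eqref{eq:conj}. Put
$$
\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots,\qquad
E(z)=(\log z)^\delta(\log\log z)^{3/2},
$$
and $\psi(k)=k/\varphi(k)$. We write $\sumst_a$ for a sum over the reduced
classes modulo $m$. All implied constants are absolute, and $M$ and $m$ in the
theorems are sufficiently large.

\begin{thm}\label{thm:mean}
We have
$$
\sum_{2\le m\le M}\sumst_a v_a(m)\asymp M^2(\log M)^{1+\delta}(\log\log M)^{3/2}.
$$
\end{thm}

For the lower bound, one of the two averages is enough.

\begin{thm}\label{thm:lower}
Uniformly for $1\le a\le M/4$, we have
$$
\sum_{\substack{M/2<m\le M\\ \gcd(a,m)=1}}v_a(m)\gg\psi(a)^{-5}ME(M)\log M .
$$
Also, $\sumst_av_a(m)\gg\psi(m)^{-5}mE(m)\log m$ for every $m$.
\end{thm}

\begin{cor}
We have $V(M)\gg(\log M)^{1+\delta}(\log\log M)^{3/2}$.
\end{cor}

Since $\psi$ has a bounded mean value, Theorems~\ref{thm:mean}
and~\ref{thm:lower} and Markov's inequality give the following.

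\begin{cor}
Let $g(m)\to\infty$. For almost all $m$, the mean of $v_a(m)$ over $a$ is within
a factor $g(m)$ of $(\log m)^{1+\delta}(\log\log m)^{3/2}$.
\end{cor}

A larger power of the logarithm works for all moduli.

\begin{thm}\label{thm:every}
For every $m$ we have $\sumst_av_a(m)\ll m(\log m)^9$.
\end{thm}

Our last result involves no averaging and implies~\eqref{eq:conj}.

\begin{thm}\label{thm:min}
Uniformly over $a$ with $\gcd(a,m)=1$, we have
$$
v_a(m)\gg\log\log\log m .
$$
\end{thm}

The order in Theorem~\ref{thm:mean} arises as follows. The points of $\cH_a(m)$
come from factorisations of the numbers $a+jm$. Roughly, a divisor of $a+jm$
gives a vertex when no earlier term has a divisor of comparable size. A term has
about $\log M$ divisors on average, and Ford's theorem~\cite{Ford} suggests that
one waits about $E(M)$ terms for a divisor of a prescribed size. The link between
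that theorem and modular hyperbolas goes back to~\cite{FKSY}. The main difficulty
is to bound the \emph{mean} of the waiting time, weighted by a divisor function.
Chebyshev's inequality just fails to do so, and we need a fourth moment.

\section{Divisors in Intervals}

The letters $p,q$ denote primes, and $X,Y$ denote powers of $2$. We put
$$
r_X(n)=\#\{x\mid n\ :\ X\le x<2X\},\qquad \tau(n;D)=\#\{d\mid n\ :\ d\le D\}.
$$
We use freely that $\psi(kl)\le\psi(k)\psi(l)$, that $\psi(k)\ll\log\log3k$, and
that fixed powers of $\psi$ have bounded mean values.

We need the fundamental lemma of the sieve~\cite[Lemma~6.8]{FI} in this form.
Let $P$ be a product of distinct primes $q\le z$, let $g$ be multiplicative with
$0\le g(q)\le\min\{4/q,1/2\}$, and let $u\ge50$. Then there are weights
$|\lambda_d^\pm|\le1$, supported on the divisors $d\le z^u$ of $P$, with
$$
\sum_{d\mid n}\lambda_d^-\le{\bf 1}_{\gcd(n,P)=1}\le\sum_{d\mid n}\lambda^+_d,
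\qquad
\sum_d\lambda_d^\pm g(d)=(1+O(e^{-u}))\prod_{q\mid P}(1-g(q)).
$$

Let $\varepsilon(z)$ be the density of the integers with a divisor in $(z,2z]$.
Ford~\cite{Ford,Ford2} proved that
\begin{equation}\label{eq:ford}
\varepsilon(z)\asymp 1/E(z),\qquad z\ge3 .
\end{equation}
We first transfer the upper bound to progressions with an arbitrary modulus,
using a decomposition like that of Shiu~\cite{Shiu}.

\begin{lem}\label{lem:AP}
Let $\cA$ consist of at most $Z$ consecutive positive terms of a reduced class
modulo $k$. If $z\ge3$ and $(2z)^{100}\le Z$, then $O(Z/E(z))$ elements of $\cA$
have a divisor in $(z,2z]$.
\end{lem}

\begin{proof}
Let $\cD$ be the set of $2z$-smooth integers which are coprime to $k$ and have a
divisor in $(z,2z]$. Put $\Pi=\prod_{p\le2z,\,p\nmid k}(1-1/p)$. Then
$\Pi\sum_{d\in\cD}1/d\le\varepsilon(z)$, since the left side is the density of a
set of integers with such a divisor.

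Let $n\in\cA$ have a divisor $x\in(z,2z]$. Multiply the prime factors $p\le2z$ of
$n/x$, with multiplicity and in nondecreasing order, for as long as the product
$g$ stays at most $Z^{1/3}$. Put $d=xg\in\cD$. If all these primes are used, then
$n/d$ has no prime factor up to $2z$. By the sieve there are $O(Z\Pi/d)$ such $n$
for each $d$, hence $O(Z\varepsilon(z))$ in all.

Otherwise the next prime lies in $(z_{i+1},z_i]$ for some $i\ge1$, where
$z_i=(2z)^{1/i}$. Then $g$ is $z_i$-smooth, $g>Z^{1/4}$, and $n/d$ has no prime
factor up to $z_{i+1}$. For given $i$ and $d$ the sieve leaves $O(iZ\Pi/d)$ values
of $n$. Put $\sigma=1/(3\log z_i)<1/2$, and define $J\ge0$ by
$\sum_{h\mid l}J(h)=l^\sigma$. We have
$\sum_{h\mid g}J(h)>Z^{\sigma/4}\ge e^{8i}$, and $d/h\in\cD$ for every $h\mid g$.
So the values of $d$ which occur for this $i$ satisfy
$$
\sum\frac1d\le e^{-8i}\sum_{h\ z_i\text{-smooth}}\frac{J(h)}h\sum_{d'\in\cD}\frac1{d'}
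= e^{-8i}\prod_{p\le z_i}\frac{1-p^{-1}}{1-p^{\sigma-1}}\sum_{d'\in\cD}\frac1{d'} .
$$
The product is $O(1)$. Summing over $i$ and using~\eqref{eq:ford} finishes the proof.
\end{proof}

As in~\cite{Ford}, we measure the spread of the divisors of $d$ by
$$
\cL(d)=\bigcup_{c\mid d}\Big(\frac1{2c},\frac1c\Big],\qquad
\ell(d)=\int_{\cL(d)}\frac{d\xi}\xi .
$$
Clearly $\ell(dd')\le\tau(d')\ell(d)$.

\begin{lem}\label{lem:ell}
Let $z\ge w$ be large and let $\cR$ be a set of primes up to $z$. Then
$$
\sum_d\frac{\ell(d)}d\gg\frac{(\log z)^2}{E(z)}\prod_{q\le z,\ q\notin\cR}(1-1/q)^2,
$$
where $d\le z^{10}$ runs over the squarefree products of primes of $\cR$ whose
$w$-smooth part is at most $w^{10}$.
\end{lem}

\begin{proof}
For $z^{1/2}\le y\le z/2$, the density $\varepsilon(y)$ equals
$\prod_{p\le z}(1-1/p)$ times the sum of $1/d$ over the $z$-smooth $d$ with
$1/(2y)\in\cL(d)$. Integrating against $dy/y$ and using~\eqref{eq:ford}, we see
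that the sum of $\ell(d)/d$ over all $z$-smooth $d$ is $\gg(\log z)^2/E(z)$. Let
$G$ be the same sum over all squarefree products of primes of $\cR$. By
$\ell(dd')\le\tau(d')\ell(d)$, removing the squarefull part of $d$ and the primes
outside $\cR$ costs a factor $O(\prod_{q\le z,\,q\notin\cR}(1+2/q))$. Hence $G$
satisfies the required bound. Finally, with $d$ as in $G$ and $y\in\{w,z\}$,
$$
\sum_d\frac{\ell(d)}d\sum_{q\mid d,\ q\le y}\log q\le2G\sum_{q\le y}\frac{\log q}q\le3G\log y .
$$
So each of the two size conditions removes at most $3G/10$.
\end{proof}

The next lemma says that $r_X(n)$ can usually be majorised in terms of small
divisors. The proof uses the Fourier method of Hall and Tenenbaum~\cite{HT}.

\begin{lem}\label{lem:tight}
Let $N\ge D\ge z\ge e^4$ and $\lambda\ge1$. Call a pair $(n,X)$ exceptional if
$r_X(n)>\lambda\tau(n;D)/\log N$. Then
$$
\sum_{\substack{(n,X)\ {\rm exceptional}\\ n\le N}}\psi(n)^2r_X(n)
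\ll N\log N\left(\lambda^{-1/8}\Big(\frac{\log N}{\log z}\Big)^{1/4}+D^{-1/(2\log z)}\right).
$$
\end{lem}

\begin{proof}
Write $\langle g\rangle=(N\log N)^{-1}\sum_{n\le N}\tau(n)g(n)$. If $g\ge0$ is
multiplicative, $g(p)\ll1$ and $g(p^k)\ll kp^{k/4}$, then
by~\cite[Theorem~01]{HT},
\begin{equation}\label{eq:HR}
\langle g\rangle\ll\exp\Big(2\sum_{p\le N}\frac{g(p)-1}p\Big).
\end{equation}
Put $\Theta(n)=\tau(n)^{-2}\log N\sum_Xr_X(n)^2$. We first show that
$\langle\Theta^{1/2}\rangle\ll1$. Positivity of the Fej\'er kernel gives
$$
\Theta(n)\ll\log N\int_0^1g_\theta(n)\,d\theta,\qquad
g_\theta(n)=\Big|\frac1{\tau(n)}\sum_{d\mid n}d^{\,i\theta}\Big|^2 .
$$
Here $g_\theta\le1$ is multiplicative and $2g_\theta(p)=1+\cos(\theta\log p)$. The
range $\theta\le1/\log N$ contributes $O(1)$. For an integer
$0\le j\le\log\log N$, let $\Theta_j$ be the contribution of
$e^j\le\theta\log N<e^{j+1}$, and let $\omega_j(n)$ count the prime divisors of
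$n$ exceeding $P_j=\exp(e^{-j}\log N)$. In this range of $\theta$ the prime number
theorem gives $\sum_{P_j<p\le N}\cos(\theta\log p)/p=O(1)$, while
$\sum_{P_j<p\le N}1/p=j+O(1)$. With $\alpha=\sqrt2$, \eqref{eq:HR} yields
$$
\langle\Theta_j^{1/2}\rangle^2\le\langle\Theta_j\alpha^{\omega_j}\rangle\langle\alpha^{-\omega_j}\rangle
\ll e^je^{(\alpha-2)j}e^{(2/\alpha-2)j}=e^{(2\sqrt2-3)j}.
$$
As $2\sqrt2<3$, summation over $j$ proves the claim.

Let $\tau(n)\beta(n)$ be the sum of $r_X(n)$ over the $X$ with $(n,X)$
exceptional, so that $\beta\le1$. Write $n=n'n''$, where $n'$ is the $z$-smooth
part of $n$. If $n'\le D$, then $\tau(n;D)\ge\tau(n')$ and so
$\beta(n)\le\Theta(n)\tau(n'')/\lambda$. Thus in all cases
$$
\beta(n)\le(\Theta(n)\tau(n'')/\lambda)^{1/4}+(n'/D)^{1/\log z}.
$$
By~\eqref{eq:HR}, $\langle\tau(n'')^{1/2}\rangle\ll\log N/\log z$ and
$\langle(n')^{1/\log z}\rangle\ll1$. Cauchy's inequality gives
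$$
\langle\beta\rangle\ll\lambda^{-1/4}(\log N/\log z)^{1/2}+D^{-1/\log z}.
$$
The lemma follows from
$\langle\psi^2\beta\rangle^2\le\langle\psi^4\rangle\langle\beta\rangle\ll\langle\beta\rangle$.
\end{proof}

\section{Minimal Points}

We call $(x,y)\in\cH_a(m)$ \emph{minimal} if no other point $(x',y')\in\cH_a(m)$
has $x'\le x$ and $y'\le y$. Let $\widetilde v_a(m)$ be the number of minimal points.

\begin{lem}\label{lem:geom}
We have $v_a(m)=v_{-a}(m)\le2\widetilde v_a(m)+2\widetilde v_{-a}(m)$. Moreover,
$(x,y)\in\cH_a(m)$ is a vertex unless some $(x',y')\in\cH_a(m)$ has $x'\le2x$,
$y'\le2y$ and $x'y'<xy$.
\end{lem}

\begin{proof}
The reflections $x\mapsto m-x$ and $y\mapsto m-y$ interchange $\cH_a(m)$ and
$\cH_{-a}(m)$. A vertex is the unique minimiser of a linear form with nonzero
coefficients, so suitable reflections make it minimal. For the last assertion,
every $(x',y')\ne(x,y)$ with $x'/x+y'/y\le2$ satisfies the three inequalities. If
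there is no such point, then $(x,y)$ is the unique minimiser of this form.
\end{proof}

Variance estimates of the following kind are well known; see~\cite{GK,Shp}.

\begin{lem}\label{lem:var}
Let $X\le Y<m$. Let $\cX\subseteq[1,2X]$ be a set of integers coprime to $m$ and
let $\cY$ be a set of $Y$ consecutive integers. If $I(a)$ counts the
$(x,y)\in\cX\times\cY$ with $xy\equiv a\pmod m$, then
$$
\sum_{a=1}^m\big(I(a)-Y\#\cX/m\big)^2\ll XY(\log m)^5 .
$$
\end{lem}

\begin{proof}
By Parseval's identity the left side is
$$
\frac1m\sum_{b=1}^{m-1}\Big|\sum_{x\in\cX}\sum_{y\in\cY}e^{2\pi ibxy/m}\Big|^2 .
$$
The sum over $y$ is at most $\min\{Y,m/|h|\}$, where $h\ne0$ is the residue of
$bx$ of least absolute value. Split into $O(\log m)$ ranges $H/2<|h|\le H$. The
number of $(b,x,x')$ for which both residues $h,h'$ lie in one such range is at
most the number of solutions of $hx'\equiv h'x\pmod m$, which is
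$$
\ll(1+XH/m)\sum_{k\le2XH}\tau(k)^2\ll(1+XH/m)XH(\log m)^3 .
$$
Multiplying by $\min\{Y,m/H\}^2/m$ gives $O((XY+X^2)(\log m)^3)$ for each range.
Combining the ranges costs a factor $O((\log m)^2)$.
\end{proof}

For $X\le Y$, let $K(a,m)$ be the number of minimal points of $\cH_a(m)$ in the
box $[X,2X)\times[Y,2Y)$.

\begin{lem}\label{lem:empty}
There are $O(m^2(\log m)^7/(XY))$ reduced classes $a$ with $K(a,m)>0$, and
$\sumst_aK(a,m)\ll m(\log m)^7$.
\end{lem}

\begin{proof}
We may assume that $m$ is large and $Y<m$. Put $L=XY/m<X$. Both bounds are
trivial if $L\le(\log m)^3$. Otherwise the set $\cX$ of primes $p<X$ with
$p\nmid m$ has $\gg X/\log m$ elements. Let $\cE$ be the set of $a$ with
$K(a,m)>0$. For $a\in\cE$ there is no point of $\cH_a(m)$ in $\cX\times[1,Y]$, so
Lemma~\ref{lem:var} gives $\#\cE\ll m(\log m)^7/L$. Applying it again, now to the
points of the box with $\gcd(x,m)=1$, we get
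$$
\sum_{a\in\cE}K(a,m)\ll L\#\cE+\big(mL(\log m)^5\#\cE\big)^{1/2}\ll m(\log m)^7 .
\qedhere
$$
\end{proof}

Averaging over $m$ saves a power of $XY/m$. As in~\cite{KS}, we use the fact that
a long chain of points has short pieces in small regions.

\begin{lem}\label{lem:far}
There is an absolute constant $C$ such that, if $L=XY/M\ge1$, then
$$
\sum_{M<m\le1.01M}\sumst_aK(a,m)\ll M^2L^{-1/16}(\log M)^C .
$$
\end{lem}

\begin{proof}
Assume that $Y\le1.01M$ and put $\Delta=L^{1/16}$. For each $m$, the points with
$\tau(xy)>\Delta$ contribute at most
$$
\Delta^{-17}\sum_{n\le4XY}\tau(n)^{18}\ll M\Delta^{-1}(\log M)^{O(1)} .
$$
Let $K'=K'(a,m)$ be the number of distinct products $xy$ among the other minimal
points in the box. There are at most $\Delta K'$ of these points. By
Lemma~\ref{lem:empty}, the pairs $(a,m)$ with $K'\le20L\Delta^{-2}$ contribute
$O(M^2\Delta^{-1}(\log M)^7)$.

For any other pair, choose $K'$ of the points with distinct products. When they
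are ordered by increasing $x$, their second coordinates decrease. Group them into
consecutive triples $(x,y)$, $(x+u,y+v)$, $(x+u',y+v')$. By the pigeonhole
principle, $\gg K'$ of the triples satisfy
$$
0<u<u'\le U=X\Delta^2/L,\qquad 0<-v<-v'\le V=Y\Delta^2/L .
$$
For these we have
\begin{equation}\label{eq:triple}
xv+yu+uv=jm,\qquad xv'+yu'+u'v'=j'm,
\end{equation}
with nonzero integers $|j|,|j'|\le5\Delta^2$. The remaining contribution is
therefore $O(\Delta T)$, where $T$ is the number of solutions
of~\eqref{eq:triple} subject to these conditions. Note that $m$ and $a$ are
determined by the other variables.

Put $s=j'u-ju'$ and $r=j'v-jv'$. Then $s\ll\Delta^2U$, $r\ll\Delta^2V$ and
$$
xr+ys=ju'v'-j'uv .
$$
There are $O(\Delta^4UV)=O(\Delta^8M/L)$ choices of $j,j',u,v$, after which $r$
and $s$ determine $u'$ and $v'$. If $rs\ne0$, then the last equation has at most
$1+\gcd(r,s)(XY/|rs|)^{1/2}$ solutions $(x,y)$ in the box. The sum of this over
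$r$ and $s$ is
$$
\ll\Delta^4UV+\Delta^2(XYUV)^{1/2}\log M\ll\Delta^4M\log M .
$$
So this case gives $O(M^2\Delta^{12}L^{-1}\log M)$ solutions.

If $s=0$, the equation becomes $(x+u')r=j'v(u'-u)$. Hence
$0<|r|\ll\Delta^2UV/X$, and $j,j',u,x,r$ determine $u',v,v'$. Allowing $Y$ values
of $y$, we get $O(\Delta^6U^2VY)=O(M^2\Delta^{12}/L)$ solutions. The case $r=0$ is
symmetric. Thus $\Delta T\ll M^2\Delta^{-3}\log M$.
\end{proof}

\section{Gaps in Arithmetic Progressions}\label{sec:gaps}

In this section $M$ is large and $A\ge50$ is an absolute constant, to be chosen in
Section~\ref{sec:main}. We assume that
$$
t\ge1,\qquad L=tE(M)\le(\log M)^A,\qquad N=LM .
$$
Let $\cB=(N,1.01N]\times(M,1.01M]$, and let $\cJ$ be the set of integers in
$[0.8L,0.9L]$. For an integer point $(n,m)\in\cB$ and $j\in\cJ$ we put $n_j=n-jm$,
so that $0<n_j\le n/4$. Let $F_X(n)$ be the number of $m$ with $(n,m)\in\cB$ and
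$\gcd(n,m)=1$ for which no $n_j$, $j\in\cJ$, has a divisor in $(X/2,X]$.

Fix $s\le4$ distinct integers $j_1,\ldots,j_s\in[0,L]$. For positive integers
$\bq=(q_1,\ldots,q_s)$, not necessarily prime, let $\nu(\bq)$ be the length of a
shortest nonzero vector of the lattice
$$
\Lambda(\bq)=\{(n,m)\in\Z^2\ :\ q_i\mid n-j_im,\ i=1,\ldots,s\}.
$$
The points of $\Lambda(\bq)$ in a given residue class, to any modulus, form either
the empty set or a coset of a sublattice. So the number of them in $\cB$ equals
their density times the area of $\cB$, with an error $O(1+N/\nu(\bq))$. We sum
these errors by the method of Daniel~\cite{Dan}.

\begin{lem}\label{lem:lattice}
If $Q_1,\ldots,Q_s\ge1$ and $Q=Q_1\cdots Q_s$, then
$$
\sum_{q_1\le Q_1,\ldots,q_s\le Q_s}\frac1{\nu(\bq)}\ll\big(Q^{1/2}+\max_iQ_i\big)(L\log3Q)^{O(1)} .
$$
\end{lem}

\begin{proof}
By Minkowski's theorem $\nu(\bq)\le2Q^{1/2}$. A vector at which no form vanishes
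lies in at most $\sum_i\tau(|n-j_im|)^4$ of the lattices. The sum of this over the
vectors of length between $V$ and $2V$ is $\ll V^2(L\log3V)^{O(1)}$. We divide by
$V$ and sum over dyadic $V\le2Q^{1/2}$. A nonzero vector with $n=j_im$ lies in at
most $Q_iL^3\tau(|m|)^3$ of the lattices, and
$\sum_{m\le2Q^{1/2}}\tau(m)^3/m\ll(\log3Q)^8$.
\end{proof}

We begin with a crude bound, valid for all relevant $X$.

\begin{lem}\label{lem:crude}
If $L/3\le X\le2N^{1/2}$, then $\sum_nr_X(n)F_X(n)\ll M^2\log M$.
\end{lem}

\begin{proof}
For $X\le x<2X$, consider the primes $p\in(X/2,X]$ with $p\nmid x$. Let
$\mu_x\asymp1/\log X$ be the sum of their reciprocals, and let $f_j$ be the number
of them that divide $n_j$. Distinct $j,j'\in\cJ$ are incongruent modulo each such
prime. Hence the conditions $x\mid n$, $p\mid n_j$, $p'\mid n_{j'}$ have density
$1/(xpp')$, even if $p=p'$. Let $\sum'$ run over all $x$ and all $(n,m)\in\cB$ with
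$x\mid n$. By Lemma~\ref{lem:lattice},
$$
{\sum}'f_j\ll\frac{NM}{\log X},\qquad
{\sum}'(f_j-\mu_x)(f_{j'}-\mu_x)\ll N^{7/4}(\log M)^{O(1)}\quad(j\ne j').
$$
Since $f_j\ll\log M/\log X$, it follows that
$$
{\sum}'\Big(\sum_{j\in\cJ}(f_j-\mu_x)\Big)^2\ll NML\frac{\log M}{(\log X)^2}.
$$
Each triple $(x,n,m)$ counted in the lemma has all $f_j=0$, and so contributes
$\gg(L/\log X)^2$ to the left side.
\end{proof}

The next lemma is our main estimate. Higher moments were used to bound gaps
between reduced residues by Montgomery and Vaughan~\cite{MV}. Our test function
follows the construction in~\cite[Lemma~2.1]{Ford2}.

\begin{lem}\label{lem:key}
Suppose that $\exp((\log M)^\delta)\le R\le\min\{X,M^{1/2}/X\}$, and put
\begin{equation}\label{eq:par}
\rho=\frac{\log M}{\log R},\quad u=50+2\log t,\quad z=R^{1/(20u)},\quad D=z^{2u}=R^{1/10}.
\end{equation}
Then
\begin{itemize}
\item[\rm(i)] $F_X(n)\ll\psi(n)^2M(\rho u)^{1-\delta}t^{-1}$ for every $n$;
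\item[\rm(ii)] $\sum_n\tau(n;D)F_X(n)\ll NM(\log M)\rho^5u^2t^{-2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta\in(0,\delta)$ be a small absolute constant, and put
$$
w=(\log M)^\eta,\qquad W=\prod_{q\le w}q,\qquad w'=(\log M)^{20A}.
$$
For large $M$ we have $W\le z$, $L<w'<z$ and $2z^{11}\le X^{1/2}$. Fix a class
$(n^\circ,m^\circ)$ modulo $W$ with $\gcd(n^\circ,m^\circ,W)=1$. We define an
integer $h$, an exponent $k$ and a set $\Omega$ of integer points of $\cB$ in this
class, as follows.
\begin{itemize}
\item For (i), we fix $n$ and take $h=n$ and $k=2$. The set $\Omega$ consists of
the points with this first coordinate.
\item For (ii), we fix $h\le D$ and take $k=4$. The set $\Omega$ consists of the
points with $h\mid n$.
\end{itemize}
Assume that $\Omega$ is nonempty. Let $\PP$ and $\EE$ refer to the uniform measure on it.

Let $\cQ$ and $\cP$ be the sets of primes not dividing $h$ in $(w',z]$ and in
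$(X^{1/2},X]$, respectively. The number $s_j=\gcd(n_j,W)$ is constant on $\Omega$.
Let $b_j$ be the product of the $q\in\cQ$ dividing $n_j$. Put $f_j=0$ if
$b_j>z^{10}$, and otherwise
$$
f_j=\#\{p\in\cP\ :\ p\mid n_j,\ p/X\in\cL(s_jb_j)\}.
$$
If $f_j>0$, then $n_j$ has a divisor $cp\in(X/2,X]$ with $c\mid s_jb_j$. So
$Z=\sum_{j\in\cJ}f_j$ vanishes at every pair counted by $F_X$.

Define $f_j^*$ in the same way in the model where the events ``$q\mid n_j$'', for
$q\in\cP\cup\cQ$ and $j\in\cJ$, are independent and have probability $1/q$. Put
$\mu_j=\EE f_j^*$ and $\mu=\sum_j\mu_j$. Given $b_j$, the variable $f_j^*$ is a sum
of independent indicators with total mean at most $\sum_{p\in\cP}1/p\le1$. Hence
\begin{equation}\label{eq:mom}
\EE(f_j^*)^l\ll\mu_j\le1,\qquad 1\le l\le8 .
\end{equation}

\emph{Step 1: the mean.} For $b\le z^{10}$, the set $X\cL(s_jb)$ lies in
$(X^{1/2},X]$ and contains $\gg\ell(s_jb)$ disjoint intervals $(y/2,y]$. Each of
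these contributes $\gg1/\log M$ to $\sum_{p\in\cP}1/p$, because $h$ has only
$O(\log M)$ prime factors. In the model, a squarefree product $b$ of primes of
$\cQ$ equals $b_j$ with probability $\gg\log w'/(b\log z)$.

A prime $q\le w$ divides $n_j$ for no $j$ if $q\mid m^\circ$, and for exactly one
class of $j$ modulo $q$ otherwise. Also $L\ge w^{\delta/\eta}$. So, for small
$\eta$, the fundamental lemma shows that each $s\mid W$ with $s\le w^{10}$ and
$\gcd(s,m^\circ)=1$ equals $s_j$ for $\gg L/(s\log w)$ values of $j\in\cJ$.
Therefore
$$
\mu\gg\frac L{\log M\log z}\sum_{s,b}\frac{\ell(sb)}{sb}.
$$
We apply Lemma~\ref{lem:ell} with $\cR=\cQ\cup\{q\le w: q\nmid m^\circ\}$.
Omitting the primes in $(w,w']$ costs only a constant factor. Since
$E(M)/E(z)\ge(\log M/\log z)^\delta$ and $\log M/\log z=20\rho u$, we obtain
\begin{equation}\label{eq:mu}
\mu\gg\frac{t}{(\rho u)^{1-\delta}\,\psi(h)^2\,\psi(\gcd(m^\circ,W))^2}.
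\end{equation}

\emph{Step 2: comparison with the model.} Let $j_1,\ldots,j_s\in\cJ$ be distinct,
and let $k_i\in\{1,2\}$ satisfy $\sum k_i\le k$. We claim that
\begin{equation}\label{eq:comp}
\EE\prod_if_{j_i}^{k_i}=(1+O(e^{-u}))\prod_i\EE(f_{j_i}^*)^{k_i}+O(L^{-10}).
\end{equation}
Let $\EE'$ denote the expectation when $m$ in case (i), or $(n,m)$ in case (ii), is
uniformly distributed modulo the product of all primes of $\cP\cup\cQ$.

Expand $\prod f_{j_i}^{k_i}$ as a sum of indicators of events
$$
b_{j_i}=b_i',\qquad q_i\mid n_{j_i}\qquad(i=1,\ldots,s),
$$
each occurring $O(1)$ times. Here $b_i'\le z^{10}$, and $q_i\le X^{k_i}$ is a
product of primes of $\cP$. Put $b=\prod b_i'\le z^{40}$. The equalities
$b_{j_i}=b'_i$ amount to a condition modulo $b$, together with the requirement
that no $q\in\cQ$ with $q\nmid b$ divides $\prod n_{j_i}$. Each such $q$ divides
the product with probability at most $4/q$ under $\EE'$. We bound the indicator of
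this requirement from both sides by the fundamental lemma, with level $z^u$. The
main terms add up to $(1+O(e^{-u}))\EE'\prod f_{j_i}^{k_i}$.

To estimate the remainder, note that there are at most $z^{40+u}\le D$ choices of
the $b'_i$ and of the sieve variable $d$, and that $Wbd\le D$. Recall that
$X^2\le MR^{-2}$. In case (i), counting $m$ in residue classes gives a total error
$O(D^2X^2)$, while $\#\Omega\gg M/D$. In case (ii) we split into at most $D^4$
classes modulo $hWbd$. Lemma~\ref{lem:lattice}, with $Q_i=X^{k_i}$, gives a total error
$$
\ll D^5(X^4+NX^2)(\log M)^{O(1)}\ll D^5NMR^{-2}(\log M)^{O(1)},
$$
while $\#\Omega\gg NM/D^2$. In both cases the error in the expectation is
$O(1/R)=O(L^{-10})$.

It remains to compare $\EE'$ with the model. Let $q\in\cP\cup\cQ$, so that $q>L$
and $q\nmid h$. Under $\EE'$, each event $q\mid n_{j_i}$ has probability $1/q$, and
two of them occur together with probability at most $1/q^2$. So their joint law is
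within $O(q^{-2})$ of the independent one in total variation. Different primes are
independent, and thus the two models can be coupled to agree outside an event of
probability $O(1/w')$. Each single $f_j$ has the same law in both. By~\eqref{eq:mom}
and H\"older's inequality, the two expectations differ by
$O((w')^{-1/2})=O(L^{-10})$. This proves~\eqref{eq:comp}.

\emph{Step 3: the moments.} Suppose that $\mu\ge1$. Expand $\EE(Z-\mu)^k$ as a sum
over $k$-tuples of indices of $\EE\prod(f_j-\mu_j)$. Consider a tuple in which no
index occurs more than twice, and let $\Pi$ be the product of $\mu_j$ over its
distinct indices. By~\eqref{eq:mom} and~\eqref{eq:comp}, its term equals the model
value plus $O(e^{-u}\Pi+L^{-10})$. The model value is zero if some index occurs
exactly once, and is $O(\Pi)$ otherwise. These tuples therefore contribute
$O(\mu^{k/2}+e^{-u}\mu^k)$.

Other tuples occur only for $k=4$. As $f_j\ll\log M/\log X\le\rho$, we have
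$|f_j-\mu_j|^l\ll\rho^{l-1}(f_j+\mu_j)$. By~\eqref{eq:comp} again, they contribute
$O(\rho^3\mu^2)$. Since $e^{-u}\le t^{-2}$, we conclude that
$$
\PP(Z=0)\ll\mu^{-1}+t^{-2}\ \text{ in case (i)},\qquad
\PP(Z=0)\ll\rho^3\mu^{-2}+t^{-2}\ \text{ in case (ii)}.
$$
These bounds are trivial if $\mu<1$.

We now insert~\eqref{eq:mu} and sum over the classes modulo $W$. The mean of
$\psi(\gcd(m^\circ,W))^4$ over $m^\circ$ is $O(1)$. This gives (i), and also
$$
\sum_{n:\ h\mid n}F_X(n)\ll\frac{\psi(h)^4}hNM\rho^5u^2t^{-2},\qquad h\le D .
$$
Summation over $h$ gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:main}

The lower bound follows on summing the second estimate of
Theorem~\ref{thm:lower}, proved in the next section, over $m$. For the upper
bound, by Lemma~\ref{lem:geom} it is enough to show that
\begin{equation}\label{eq:goal}
\sum_{M<m\le1.01M}\sumst_a\widetilde v_a(m)\ll M^2E(M)\log M .
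\end{equation}
The left side counts the triples $(x,y,m)$ with $\gcd(xy,m)=1$ for which $(x,y)$
is a minimal point of $\cH_{xy}(m)$. By symmetry we may assume that $x\le y$.

The triples with $xy\le ME(M)$ number $O(M^2E(M)\log M)$ trivially. Those with
$xy>M(\log M)^A$ lie in $O((\log M)^2)$ boxes with $4XY>M(\log M)^A$. By
Lemma~\ref{lem:far} they number $O(M^2)$, once we fix $A=\max\{50,16(C+2)\}$.

Every other triple has $X\le x<2X$ and $N<n=xy\le1.01N$, where $N=tE(M)M$ is as in
Section~\ref{sec:gaps} and $t\ge1$ is a power of $1.01$. There are
$O(\log\log M)$ values of $t$. From $x\le y<m$ we get $L/3\le X\le2N^{1/2}$. If
$n_j=x'y'$ with $j\in\cJ$ and $X/2<x'\le X$, then $x'\le x$ and $y'<n/(2X)<y$,
contradicting minimality. So the number of triples with given $X$ and $t$ is at most
$$
S(X,t)=\sum_nr_X(n)F_X(n).
$$
Put $R_X=\min\{X,M^{1/2}/X\}$ and distinguish three cases.

\emph{Case 1: $R_X<\exp((\log M)^\delta)$.} There are $O((\log M)^\delta)$ such
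$X$. By Lemma~\ref{lem:crude}, their total contribution is
$O(M^2(\log M)^{1+\delta}\log\log M)$, which is admissible.

For the remaining $X$, put $\rho_X=\log M/\log R_X\ge4$.

\emph{Case 2: $t\le\rho_X^{2A}$.} We use Lemma~\ref{lem:key}(i) with $R=R_X$.
Since $\psi(xy)\le\psi(x)\psi(y)$, we have $\sum_{n\le2N}r_X(n)\psi(n)^2\ll N$. Hence
$$
S(X,t)\ll M^2E(M)(\rho_X\log\rho_X)^{1-\delta}.
$$
There are $O(\log\rho_X)$ values of $t$, and each interval $i\le\log R_X<i+1$
contains $O(1)$ values of $X$. Thus this case contributes
$$
\ll M^2E(M)\sum_{i\le(\log M)/4}\Big(\frac{\log M}i\Big)^{1-\delta}
\Big(\log\frac{\log M}i\Big)^2\ll M^2E(M)\log M .
$$

\emph{Case 3: $t>\rho_X^{2A}$.} Fix $t$, and put $\rho=t^{1/(2A)}\le t^{1/100}$ and
$R=M^{1/\rho}$. Since $\rho_X<\rho\le(\log M)^{1/2}$, Lemma~\ref{lem:key} applies
with this same $R$ to all $X$ under consideration. Let $u,z,D$ be given
by~\eqref{eq:par}. Define the exceptional pairs as in Lemma~\ref{lem:tight}, with
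$\lambda=t^{1/2}$ and with $2N$ in place of $N$.

For the other pairs we have $r_X(n)\le t^{1/2}\tau(n;D)/\log M$. There are
$O(\log M)$ values of $X$, so by Lemma~\ref{lem:key}(ii) these pairs contribute
$$
\ll NM(\log M)\rho^5u^2t^{-3/2}
$$
to $\sum_XS(X,t)$. By Lemma~\ref{lem:key}(i) and Lemma~\ref{lem:tight}, the
exceptional pairs contribute
$$
\ll\frac{M\rho u}t\,N\log M\big(t^{-1/16}(\rho u)^{1/4}+e^{-u}\big)
\ll NM(\log M)(\rho u)^{5/4}t^{-17/16}.
$$
Both bounds are $O(NM(\log M)t^{-31/30})=O(M^2E(M)(\log M)t^{-1/30})$. The sum of
$t^{-1/30}$ over the powers of $1.01$ converges, and~\eqref{eq:goal} follows.

\section{Proof of Theorem~\ref{thm:lower}}

We prove both estimates together. Consider coprime $a$ and $m$ with
$1\le a\le M/4$ and $M/2<m\le M$. One of them is fixed and is denoted by $k$; if it
is $m$, we take $M=m$. The other one varies and is denoted by $h$. We count
vertices for $\cH_{-a}(m)$, as Lemma~\ref{lem:geom} allows. The products of the
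coordinates of its points are among the numbers $n_j=jm-a$, $j\ge1$, and
$n_j\ge jM/4$.

Let $L=cE(M)\psi(k)^{-3}$ with a small constant $c>0$, so that $L\to\infty$ with
$M$. Let $M^{1/400}\le X\le M^{1/200}$. Consider the triples $(h,i,x)$ with
$$
L<i\le2L,\qquad X\le x<2X,\qquad \gcd(x,ik)=\gcd(h,k)=1,\qquad x\mid n_i .
$$
For given $i$ and $x$, the last condition puts $h$ in one class modulo $x$. Since
$\tau(ik)=M^{o(1)}$, inclusion and exclusion shows that the number of triples is
$$
\gg\sum_{L<i\le2L}\frac M{\psi(k)\psi(ik)}\gg ML\psi(k)^{-2}.
$$
Each triple gives a point $(x,y)\in\cH_{-a}(m)$ with $y=n_i/x\le2LM/X$. If this is
not a vertex, then by Lemma~\ref{lem:geom} some $n_j$ with $j<i$ has a divisor in
$[jX/(16L),4X]$. This range is covered by $O(\log(4L/j))$ intervals $(z,2z]$ with
$X/(32L)\le z\le4X$.

Fix $j,i,x$ and let $h$ run through its class modulo $x$, without the condition
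$\gcd(h,k)=1$. Then $n_j$ runs through at most $M/X$ consecutive terms of a
progression with difference $jx$ (if $h=m$) or $x$ (if $h=a$). Let $g$ be the
greatest common divisor of a term and the difference. The identities
$in_j-jn_i=(j-i)a$ and $n_i-n_j=(i-j)m$ show that
$$
g\mid\gcd(j,k)\gcd(x,i-j).
$$
The numbers $n_j/g$ lie in a reduced class. If $n_j$ has a divisor in $(z,2z]$,
then $n_j/g$ has one in $(z/g',2z/g']$ for some $g'\mid g$. By Lemma~\ref{lem:AP},
the number of triples which do not give a vertex is therefore
\begin{align*}
&\ll\frac M{XE(M)}\sum_{j<2L}\tau(\gcd(j,k))\log\frac{4L}j
\sum_{j<i\le2L}\ \sum_{x<2X}\tau(\gcd(x,i-j))\\
&\ll\frac{ML}{E(M)}\sum_{d\mid k}\frac Ld\ll\frac{ML^2\psi(k)}{E(M)}=cML\psi(k)^{-2}.
\end{align*}
For small $c$, we are left with $\gg ME(M)\psi(k)^{-5}$ triples that give vertices.
Different triples give different pairs consisting of $h$ and a vertex. Summing over
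the $\gg\log M$ values of $X$ completes the proof.

\section{Proof of Theorem~\ref{thm:every}}

By symmetry, at least half of the minimal points have $x\le y$. These lie in
$O((\log m)^2)$ boxes $[X,2X)\times[Y,2Y)$ with $X\le Y$. The theorem follows from
Lemmas~\ref{lem:geom} and~\ref{lem:empty}.

\section{Proof of Theorem~\ref{thm:min}}

Since $v_a(m)=v_{-a}(m)$, we may assume that $m/2\le a<m$. Then $xy\ge m/2$ on
$\cH_a(m)$. We show that for large $m$ and every integer $3\le k\le(\log m)^{1/4}$
there is a vertex $(x,y)$ with
\begin{equation}\label{eq:range}
m^{1/(50k^3)}\le x\le m^{3/k}.
\end{equation}
For $k=200^{4^i}$, $i=0,1,\ldots$, these ranges are disjoint, and
$\gg\log\log\log m$ values of $i$ are allowed. So~\eqref{eq:range} implies the theorem.

We use Karatsuba's method for short Kloosterman sums~\cite{Kar}; see
also~\cite{BG}. Define $P$ and $H$ by $P^{2k}=mP^{1/2}$ and $H=P^{1/(16k^2)}$. Let
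$\cP$ be the set of primes in $(P/2,P]$ not dividing $m$. Its cardinality $\Pi$ is
at least $P/(3\log P)$. For $1\le h\le H$, write $ah/m=b/m'$ in lowest terms, so
that $m/H\le m'\le m$. With a bar denoting inversion modulo $m$, put
$$
S=\sum_{p,q\in\cP}e^{2\pi ib\overline p\,\overline q/m'} .
$$
Let $\nu(l)$ count the representations of $l$ modulo $m'$ as
$\overline p_1+\cdots+\overline p_k$ with $p_i\in\cP$, and put $I=\sum_l\nu(l)^2$.
Consider a congruence between two such sums. Clearing denominators gives a multiple
of $m'$ of absolute value at most $kP^{2k-1}<m/H$. So the two sums of reciprocals
are equal as rational numbers. All the primes exceed $k$, and hence they agree up
to order. Thus $I\le k!\,\Pi^k$.

By H\"older's inequality, for some complex $\epsilon_p$ of modulus one,
$$
|S|^k\le\Pi^{k-1}\sum_{l\bmod m'}\nu(l)\Big|\sum_{p\in\cP}\epsilon_pe^{2\pi ibl\overline p/m'}\Big| .
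$$
The sum over $l$ of the $2k$th powers of the inner absolute values is at most
$m'I$. As $\sum\nu(l)=\Pi^k$, a second application of H\"older's inequality gives
$|S|^{2k^2}\le\Pi^{4k^2-4k}m'I^2$. Therefore
$$
(|S|/\Pi^2)^{2k^2}\le m\,(k!)^2\,\Pi^{-2k}\le(3k\log P)^{2k}P^{-1/2}\le P^{-1/4},
$$
that is, $|S|\le\Pi^2H^{-2}$.

By the Erd\H os--Tur\'an inequality, the fractions $a\overline p\,\overline q/m$
have discrepancy $O(1/H)$ modulo $1$. So there is a point $(x_0,y_0)\in\cH_a(m)$
with $x_0\le P^2\le m^{2/k}$ and $y_0\ll m/H$. A vertex $(x,y)$ minimising
$x/x_0+y/y_0$ has $x\le2x_0$ and $y\le2y_0$. It also has
$$
x\ge\frac m{4y_0}\gg H\ge m^{1/(32k^3)} .
$$
This gives~\eqref{eq:range} for large $m$.

\section{Comments}

Our results do not improve the pointwise upper bounds of~\cite{KS}, and the bound
$v_a(m)\le m^{o(1)}$ for all $a$ and $m$ remains open.

We expect that the lower bound for $V(M)$ is sharp, and that the order in
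Theorem~\ref{thm:mean} is also the order of the mean over $a$ for every prime $m$.
We have not proved either statement. Our upper bound uses both averages in
Lemmas~\ref{lem:far}, \ref{lem:crude} and~\ref{lem:key}(ii). With $a$ or $m$ fixed,
these would require correlations of three or four divisor functions in a single
variable.

Theorem~\ref{thm:min} is probably far from the truth. The triple logarithm comes
from the gap between the two exponents in~\eqref{eq:range}. To improve its order by
this method one needs points with $x\le m^{1/k}$ and $y\le m^{1-1/k^{1+o(1)}}$ for
large $k$.

\end{document}
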